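\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}

\title[Kadison's problem and dilations]
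{Kadison's Problem and Dilations of Algebraic Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
An $R^*$-algebra is a $*$-algebra of operators whose selfadjoint elements have finite spectrum. Yang, Hou and Fang answered Kadison's fifteenth problem with an infinite-dimensional $R^*$-algebra generated by three projections. We determine which algebras occur inside such counterexamples. A complex algebra of countable dimension is a subquotient of a three-projection $R^*$-algebra if and only if it is algebraic and its quotient by the Jacobson radical is normable. This covers all nil algebras and all normed algebraic algebras of countable dimension. We also prove a spatial form: a finite tuple of Hilbert space operators generates an algebraic algebra if and only if it has a power dilation in a three-projection $R^*$-algebra. Normability cannot be omitted, and subquotients cannot be replaced by subalgebras, even for finitely generated nil algebras of operators.
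\end{abstract}
\maketitle

\section{Introduction and preliminaries}\label{sec:intro}

Kadison's list of problems from the 1967 Baton Rouge conference, surveyed by Ge \cite{Ge}, contains one question about operator algebras that are not assumed to be closed. It is the fifteenth on the list.

\begin{problem}[Kadison, {\cite[Question~15]{Ge}}]\label{prob}
Let $\cA$ be a $*$-algebra of Hilbert space operators, finitely generated as an algebra, in which all selfadjoint elements have finite spectrum. Is $\cA$ finite-dimensional?
\end{problem}

Building on work of Sz\H{u}cs and Tak\'acs, Mori showed that the spectral hypothesis has purely algebraic reformulations.

\begin{definition}[{\cite[Theorem~2.1]{Mor}}]
A $*$-subalgebra $\cA$ of $B(H)$ is an \emph{$R^*$-algebra} when the following equivalent conditions hold.
\begin{enumerate}
\item All selfadjoint elements of $\cA$ have finite spectrum.
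\item $\cA$ is algebraic, that is, each element is annihilated by a nonzero polynomial.
\item $\cA$ is von Neumann regular.
\end{enumerate}
\end{definition}

Thus Problem~\ref{prob} is the selfadjoint case of Kurosh's problem on finitely generated algebraic algebras. Golod \cite{Gol} solved Kurosh's problem in the negative by constructing nil algebras. His examples did not settle Problem~\ref{prob}, since an $R^*$-algebra has no nonzero nil ideal. Yang, Hou and Fang \cite[Theorem~4.18 and Corollary~4.19]{YHF} recently constructed an infinite-dimensional $R^*$-algebra that is generated by three projections and embeds in every type $\mathrm{II}_1$ factor. The number three is minimal by a result of An and Gao; see \cite[Theorem~2.4]{YHF}. For recent work on the division ring case of Kurosh's problem, which we do not use, see \cite{OAI,Kha}.

The algebra of \cite{YHF} is one example, built for its purpose. We show that one can start from an arbitrary algebraic algebra, subject to one necessary condition, and build a counterexample to Problem~\ref{prob} around it. A \emph{subquotient} of an algebra is a homomorphic image of a subalgebra, which need not be selfadjoint or closed. An algebra is \emph{normable} if it has a submultiplicative norm, and $J(\cN)$ denotes the Jacobson radical of $\cN$. Our main results, Theorems~\ref{thm:main} and~\ref{thm:dilation}, include the following statements.
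\begin{enumerate}
\item[(A)] A complex algebra $\cN$ of at most countable dimension is a subquotient of an $R^*$-algebra generated by three projections if and only if $\cN$ is algebraic and $\cN/J(\cN)$ is normable.
\item[(B)] A finite tuple $T$ of operators on $H$ generates an algebraic algebra if and only if there is a tuple $y$, lying in a three-projection $R^*$-algebra on a Hilbert space containing $H$, such that $p(T)=P_H\,p(y)|_H$ for all noncommutative polynomials $p$.
\end{enumerate}
The $R^*$-algebra in (A) can be chosen to embed in every type $\mathrm{II}_1$ factor, so any infinite-dimensional $\cN$ satisfying the conditions recovers the theorem of \cite{YHF}. Statement (A) applies to every nil algebra of countable dimension. In particular, it gives three-projection $R^*$-algebras of exponential growth.

Section~\ref{sec:sub} treats the obstructions. We prove that the conditions in (A) are necessary and that normability is not automatic. We also construct a finitely generated nil algebra of operators that embeds in no $R^*$-algebra, so the passage to a quotient cannot be avoided. A matrix wreath product of Alahmadi, Alsulami, Jain and Zelmanov \cite{AAJZ} reduces (A) to finitely generated algebras.

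The difficulty in (A) and (B) is that algebraicity of $\cN$ says nothing about expressions involving adjoints. Section~\ref{sec:series} addresses this. We introduce an ideal of rational power series whose realizations cannot be crossed by $k\times k$ matrix coefficients, even when adjoints are allowed. The quotient by this ideal satisfies a polynomial identity. Using Posner's theorem, we invert the generic linear pencil of $\cN$ modulo the ideal.

Section~\ref{sec:dilation} turns this inverse into a matrix amplification and iterates it. Three ideas are taken from \cite{YHF}: the vanishing of a Clifford matrix coefficient, the use of nested amplifications controlled by Schur complements, and the final passage to three projections. Realizations of rational series are classical \cite{BR}. The trees of words that we use are truncations of the Fock space models of noncommutative dilation theory \cite{Pop}.

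All algebras below are complex and associative, and generation is meant algebraically. The radical of an algebraic algebra is its largest nil ideal. We use the following theorem repeatedly.

\begin{lemma}[Amitsur, \cite{Ami}]\label{lem:amitsur}
If $\cN$ is algebraic, then so is $M_k(\cN)$ for each $k$, and the degrees of the elements of any finite-dimensional subspace of $M_k(\cN)$ are bounded.
\end{lemma}

It follows that matrix algebras over $R^*$-algebras are $R^*$-algebras. Also, if $\cI$ is a nil ideal of an algebraic algebra $\cN$, then $M_k(\cI)\subseteq J(M_k(\cN))$ is nil, with bounded index on each finite-dimensional subspace.

\begin{definition}
A pair $(\cN,\nu)$ is \emph{admissible} if $\cN$ is a unital algebraic algebra and $\nu$ is a submultiplicative seminorm with $\nu(1)=1$ whose null space is a nil ideal.
\end{definition}

A unital algebraic subalgebra of $B(H)$ is admissible for the operator norm. If $\cN$ is algebraic and $\cN/J(\cN)$ is normed, then the unitization of $\cN$ is admissible for $\nu(\lambda+a)=|\lambda|+\|a+J(\cN)\|$.

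\section{Subalgebras and subquotients of \texorpdfstring{$R^*$}{R*}-algebras}\label{sec:sub}

For an algebraic element $a$, let $\rho(a)$ be the largest modulus of a root of its minimal polynomial. This number does not increase under homomorphisms and is unchanged modulo a nil ideal. In a normed algebra, $\rho(a)\le\|a\|$.

\begin{proposition}\label{prop:necessary}
If $\cN$ is a subquotient of an $R^*$-algebra, then $\cN$ is algebraic and $\cN/J(\cN)$ is normable.
\end{proposition}

\begin{proof}
Algebraicity passes to subquotients. Write $\cN/J(\cN)=\cB/\cI$, where $\cB$ is a subalgebra of an $R^*$-algebra. The quotient seminorm on $\cB/\cI$ is submultiplicative and dominates $\rho$. Its null space is therefore a nil ideal of $\cN/J(\cN)$, and hence is zero.
\end{proof}

By \cite{Gol}, there is a graded algebra $G=\bigoplus_{l\ge0}G_l$ of exponential growth, generated by two elements of degree one, such that $G_0=\C1$ and $\bigoplus_{l\ge1}G_l$ is nil. Give $G$ the inner product it inherits as a quotient of the full Fock space, and let $\overline G$ be its completion. The spaces $G_l$ are orthogonal, and the left multiplications $L_1,L_2$ by the generators are contractions. For each $l$, choose a word $\alpha_l$ of length $l$ with $\xi_l=\alpha_l(L)1\ne0$, and put $\omega_l=\langle\,\cdot\,,\xi_l\rangle/\|\xi_l\|^2$. Let $f$ be the projection onto $G_0$.

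The next lemma is the matrix wreath product construction of \cite[Section~4]{AAJZ}, with a seminorm added.

\begin{lemma}\label{lem:wreath}
Let $\cN$ be a unital algebraic algebra and $a_0,a_1,\ldots\in\cN$. Let $\cN'$ be the unital algebra of endomorphisms of the right $\cN$-module $G\otimes\cN$ generated by $L_1\otimes1$, $L_2\otimes1$, $f\otimes1$ and
\[
z\colon\xi\otimes b\longmapsto\sum_l\omega_l(\xi)\,1\otimes a_lb.
\]
\begin{enumerate}
\item The algebra $\cN'$ is algebraic and contains each $f\otimes a_l$.
\item If $(\cN,\nu)$ is admissible and $\sum_l\|\omega_l\|\nu(a_l)<\infty$, then $(\cN',\nu')$ is admissible for some $\nu'$. If $\cN\subseteq B(H)$ and $\nu$ is the operator norm, then $\cN'$ acts faithfully by bounded operators on $\overline G\otimes H$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $z(\alpha_l(L)f\otimes1)=f\otimes a_l$. Let $\cI$ be the ideal generated by $z$ and $f\otimes1$. Each $p\in\cI$ has range in $G_{\le d}\otimes\cN$ for some $d$, and restricts to a finite matrix over $\cN$ on this submodule. If a polynomial $q$ annihilates that matrix, then $q(p)p=0$. So $\cI$ is algebraic by Lemma~\ref{lem:amitsur}. Since $\cN'/\cI$ is a quotient of $G$, the algebra $\cN'$ is algebraic.

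For (2), let $E$ be the normed space $\cN/\nu^{-1}(0)$, and give $G\otimes E$ the projective tensor norm. In the operator case, take instead $E=H$ and the Hilbert space tensor norm. The four generators act boundedly on $G\otimes E$. Let $\nu'$ be the resulting operator seminorm.

Suppose $\nu'(p)=0$. In a homogeneous basis of $G$, all matrix entries of $p$ lie in $\nu^{-1}(0)$. In the operator case this gives $p=0$. In general, write $p=\lambda+p_0+p_1$, where $p_0$ is left multiplication by an element of $\bigoplus_{l\geq1}G_l$ and $p_1\in\cI$. The diagonal entries of $p$ in large degrees equal $\lambda$, so $\lambda=0$. Hence a power of $p$ lies in $\cI$. That power restricts to a finite matrix over the nil ideal $\nu^{-1}(0)$ on a submodule containing its range, so it is nilpotent.
\end{proof}

\begin{example}\label{ex:nonnormable}
Take $\cN=\C$ and $a_l=l^l$ in Lemma~\ref{lem:wreath}. The algebra $\cN'$ is finitely generated and algebraic. The element $z\alpha_l(L)$ is a word of length $l+1$ in the generators and has the eigenvalue $l^l$. A norm on $\cN'/J(\cN')$ would give $l^l\le C^{l+1}$ for all $l$, which is impossible. Thus $\cN'$ is not a subquotient of any $R^*$-algebra.
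\end{example}

There is a further obstruction to being a subalgebra, and it has nothing to do with norms.

\begin{lemma}\label{lem:pencil}
Let $a,b$ be elements of an $R^*$-algebra $\cA$. There are only finitely many real numbers $\lambda$ for which some $v,w\in\cA$ satisfy
\[
(a+\lambda b)v=0,\qquad w(a+\lambda b)=0,\qquad wbv\ne0.
\]
\end{lemma}

\begin{proof}
Put $c(t)=a+tb$ and $h(t)=(a^*+tb^*)c(t)$. By Lemma~\ref{lem:amitsur}, there is $D$ such that $1,h(t),\ldots,h(t)^D$ are linearly dependent for every $t$. They lie in a fixed finite-dimensional space and depend polynomially on $t$, so they are dependent over $\C(t)$. Thus $\sum_{i=r}^Dq_i(t)h(t)^i=0$ for some polynomials $q_i$ with $q_r\ne0$.

Set $F(t)=\sum_{i=r}^Dq_i(t)h(t)^{i-r}$. For real $t$ we have $\ker h(t)^r\subseteq\ker c(t)$, so $c(t)F(t)=0$. Differentiation at $\lambda$ gives $bF(\lambda)+c(\lambda)F'(\lambda)=0$. If $v,w$ are as in the statement, then $F(\lambda)v=q_r(\lambda)v$. Multiplying on the left by $w$ and on the right by $v$ yields $q_r(\lambda)wbv=0$. Hence $q_r(\lambda)=0$.
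\end{proof}

\begin{theorem}\label{thm:noembedding}
There is a finitely generated nil algebra of Hilbert space operators that is not isomorphic to a subalgebra of any $R^*$-algebra.
\end{theorem}

\begin{proof}
Consider the following eight operators on $\C\oplus\overline G\oplus\overline G\oplus\C$, each extended by zero. The operators $L_1,L_2$ act on the second summand and $L_1^*,L_2^*$ act on the third. The operator $v$ maps the first summand to the second, with $v1=1$. The operator $w$ is the functional $\omega_0$ from the third summand to the fourth. Finally, $b$ and $a$ map the second summand to the third: $b$ is the identity, and $a$ is multiplication by $-\lambda_l$ on $G_l$, where $\lambda_l=1/(l+1)$.

The nonunital algebra they generate is block triangular with nil diagonal blocks, so it is nil. It contains $v_l=\alpha_l(L)v$ and $w_l=w\,\alpha_l(L)^*$, where the adjoint word acts on the third summand. The range of $v_l$ is $\C\xi_l$, and $w_l=\langle\,\cdot\,,\xi_l\rangle$. Therefore
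\[
(a+\lambda_lb)v_l=0,\qquad w_l(a+\lambda_lb)=0,\qquad w_lbv_l\ne0\qquad(l\ge0).
\]
An injective homomorphism preserves these conditions, so Lemma~\ref{lem:pencil} applies.
\end{proof}

\section{Screened power series}\label{sec:series}

\subsection{Realizations and matrix coefficients}

Fix noncommuting variables $x_1,\ldots,x_g$, which commute with all coefficients. For a word $\alpha=x_{i_1}\cdots x_{i_l}$ and a $g$-tuple $a$, write $|\alpha|=l$ and $a_\alpha=a_{i_1}\cdots a_{i_l}$. For a tuple of operators, put
\[
\|a\|=\Bigl\|\sum_ia_i^*a_i\Bigr\|^{1/2},\qquad x\cdot a=\sum_ix_ia_i.
\]
A \emph{realization} is a triple $(a,u,w)$, where $a$ is a tuple on a finite-dimensional Hilbert space, $\|a\|<1/4$, and $u,w$ are vectors. It realizes the formal series
\[
\varphi=w^*(1-x\cdot a)^{-1}u=\sum_\alpha(w^*a_\alpha u)\,\alpha.
\]
Let $\cR$ be the set of all such series. If $A\in M_k(\C)^g$ and $\sum_i\|A_i\|\le1$, then $\varphi(A)=\sum_\alpha(w^*a_\alpha u)A_\alpha$ converges absolutely. We call this set of tuples the \emph{ball of level $k$}.

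\begin{definition}
A realization $(a,u,w)$ is \emph{$k$-screened} if
\[
(1\otimes w)^*\,T^l\,(1\otimes u)=0,\qquad
T=\sum_i(A_i\otimes a_i+B_i\otimes a_i^*),
\]
for all $l\ge0$ and all $A,B\in M_k(\C)^g$. Let $\cJ_k$ be the set of series that have a $k$-screened realization.
\end{definition}

\begin{lemma}\label{lem:ideal}
The set $\cR$ is an algebra containing the polynomials, and $\cJ_k$ is an ideal of $\cR$.
\end{lemma}

\begin{proof}
The constants and the variables have realizations of dimensions one and two. Direct sums show that $\cR$ and $\cJ_k$ are linear spaces. Let $(a',u',w')$ and $(a,u,w)$ realize $\varphi'$ and $\varphi$. For small $\varepsilon>0$, the tuples
\[
\begin{pmatrix}a_i'&\varepsilon a_i'u'w^*\\0&a_i\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}a_i'&\varepsilon u'w^*a_i\\0&a_i\end{pmatrix}
\]
have norm less than $1/4$. With the vectors $(0,u)$ and $(w'/\varepsilon,0)$, they realize $(\varphi'-\varphi'(0))\varphi$ and $\varphi'(\varphi-\varphi(0))$, respectively. So $\cR$ is an algebra.

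For either tuple, write the associated operator $T$ as a block matrix $(T_{pq})$. If $(a,u,w)$ is $k$-screened, the first tuple satisfies $T_{12}T_{22}^l(1\otimes u)=0$ for all $l$. Hence $T^l(1\otimes(0,u))$ has range in the second summand, and the first realization is $k$-screened. If $(a',u',w')$ is $k$-screened, the second tuple satisfies $(1\otimes w')^*T_{11}^lT_{12}=0$, and the second realization is $k$-screened in the same way.
\end{proof}

\subsection{Clifford matrices and the standard polynomial}

Let $\gamma_1,\ldots,\gamma_c$ be anticommuting selfadjoint unitaries on a Hilbert space $\Lambda$ with a vector $\Omega$ such that the $2^c$ vectors $\gamma_{j_1}\cdots\gamma_{j_r}\Omega$, $j_1<\cdots<j_r$, form an orthonormal basis. Put $\Omega'=\gamma_1\cdots\gamma_c\Omega$.

\begin{lemma}[{cf.\ \cite[Lemma~4.1]{YHF}}]\label{lem:clifford}
Let $W\subseteq\operatorname{span}\{\gamma_1,\ldots,\gamma_c\}$ be a subspace with $\dim W<c$. Then $\langle b\Omega,\Omega'\rangle=0$ for each $b$ in the unital algebra generated by $W$.
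\end{lemma}

\begin{proof}
Anticommutators of elements of $W$ are scalars. The algebra is therefore spanned by products of at most $\dim W$ elements of $W$. Such a product is a combination of products of fewer than $c$ of the $\gamma_j$.
\end{proof}

Write $s_c(p_1,\ldots,p_c)=\sum_{\sigma\in\mathfrak S_c}\operatorname{sgn}(\sigma)p_{\sigma(1)}\cdots p_{\sigma(c)}$ for the standard polynomial.

\begin{proposition}\label{prop:standard}
If $c$ is even and $c>2k^2$, then $s_c(p_1,\ldots,p_c)\in\cJ_k$ for all $p_1,\ldots,p_c\in\cR$.
\end{proposition}

\begin{proof}
Since $c$ is even, $s_c$ vanishes when one argument is $1$. So we may assume that each $p_j$ has constant term zero. Let $(a^j,u_j,w_j)$ realize $p_j$ on a space $E_j$. Then
\[
p_j=w_j^*(x\cdot a^j)u_j+w_j^*(x\cdot a^j)(1-x\cdot a^j)^{-1}(x\cdot a^j)u_j.
\]
Take the direct sum of copies $\Lambda_0,\ldots,\Lambda_c$ of $\Lambda$ and copies $E_{j,h}$ of $E_j\otimes\Lambda$, for $1\le j,h\le c$. Let $a_i$ have the following blocks and no others:
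\[
\begin{aligned}
E_{j,h}\to E_{j,h}&:\ a_i^j\otimes1,&\qquad
\Lambda_{h-1}\to E_{j,h}&:\ a_i^ju_j\otimes1,\\
E_{j,h}\to\Lambda_h&:\ w_j^*a_i^j\otimes\gamma_j,&
\Lambda_{h-1}\to\Lambda_h&:\ \textstyle\sum_j(w_j^*a_i^ju_j)\gamma_j.
\end{aligned}
\]
As $s_c$ is multilinear, we may rescale the vectors $u_j,w_j$ so that $\|a\|<1/4$. The block of $(1-x\cdot a)^{-1}$ from $\Lambda_0$ to $\Lambda_c$ is $(\sum_jp_j\gamma_j)^c$. Hence $a$, with $u=\Omega\in\Lambda_0$ and $w=\Omega'\in\Lambda_c$, realizes $s_c(p_1,\ldots,p_c)$.

Let $A,B\in M_k(\C)^g$ be small, and let $S$ be the Schur complement in $1-T$ obtained by eliminating all the spaces $\C^k\otimes E_{j,h}$. It is a tridiagonal matrix of size $c+1$ over $M_k(\C)\otimes B(\Lambda)$. Its diagonal entries lie in $M_k(\C)\otimes1$, because $\gamma_j^2=1$. The blocks of $a_i$ do not depend on $h$. Therefore the entries below and above the diagonal are, respectively,
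\[
\sum_jZ_j\otimes\gamma_j\qquad\text{and}\qquad\sum_jZ_j'\otimes\gamma_j,
\]
with $Z_j,Z_j'\in M_k(\C)$ independent of $h$.

Let $W$ be spanned by the operators $\sum_j(Z_j)_{pq}\gamma_j$ and $\sum_j(Z_j')_{pq}\gamma_j$, for $1\le p,q\le k$. Then $\dim W\le2k^2<c$, and $S$ is a matrix over the unital algebra generated by $W$. So is $S^{-1}$, which is a polynomial in $S$. Since $S^{-1}$ is the compression of $(1-T)^{-1}$ to the spaces $\C^k\otimes\Lambda_h$, Lemma~\ref{lem:clifford} gives $(1\otimes w)^*(1-T)^{-1}(1\otimes u)=0$. Separating the homogeneous components in $(A,B)$ shows that the realization is $k$-screened.
\end{proof}

We use two facts from ring theory. By Posner's theorem \cite[Section~13.6]{MR}, a prime unital $\C$-algebra satisfying $s_c=0$ embeds unitally in $M_d(F)$ for some field $F\supseteq\C$ and some $d\le c/2$. Also, the intersection of the prime ideals of a ring is locally nilpotent \cite[Section~10]{Lam}.

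\begin{proposition}\label{prop:radical}
For each $k$ there is $K$ with the following property. If $\varphi_1,\ldots,\varphi_r\in\cR$ vanish on the ball of level $K$, then for some $M$ every product of $M$ of them belongs to $\cJ_k$.
\end{proposition}

\begin{proof}
Take an even $K>2k^2$. It suffices to show that a series $\varphi\in\cR$ vanishing on the ball of level $K$ belongs to every prime ideal $\mathfrak p\supseteq\cJ_k$. By Proposition~\ref{prop:standard}, $\cR/\mathfrak p$ satisfies $s_K=0$, so it embeds in $M_d(F)$ with $d\le K$. Let $\zeta_i\in M_d(F)$ be the image of $x_i$.

Let $(a,u,w)$ realize $\varphi$, and put $\Delta(A)=1-\sum_iA_i\otimes a_i$. The series $\varphi$ also vanishes on the ball of level $d$. Hence the polynomial map
\[
A\longmapsto(1\otimes w)^*\operatorname{adj}\Delta(A)\,(1\otimes u)
\]
vanishes identically on $M_d(\C)^g$, and so on $M_d(F)^g$. The entries of $(1-x\cdot a)^{-1}$ belong to $\cR$. Therefore $\Delta(\zeta)$ is invertible, and the image of $\varphi$ is $(1\otimes w)^*\Delta(\zeta)^{-1}(1\otimes u)=0$.
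\end{proof}

\subsection{Inversion modulo screened series}

Let $(\cN,\nu)$ be admissible. For $n\in\cN^g$, put
\[
\delta(n)=\Bigl(\sum_i\nu(n_i)^2\Bigr)^{1/2},\qquad X=\sum_ix_i\otimes n_i\in\cR\otimes\cN,
\]
where the tensor product is algebraic. Note that $\sum_{|\alpha|=m}\nu(n_\alpha)^2\le\delta(n)^{2m}$.

\begin{proposition}\label{prop:inverse}
If $\delta(n)\le1/8$, then for each $k$ there are $Y\in\cR\otimes\cN$ and $\Phi\in\cJ_k\otimes\cN$ with
\[
Y(1-X)=1-\Phi.
\]
\end{proposition}

\begin{proof}
The set $\cL=1+(\cR\otimes\cN)(1-X)$ is closed under multiplication. We must show that it meets $\cJ_k\otimes\cN$. Take $K$ from Proposition~\ref{prop:radical}, and let $\cI=\nu^{-1}(0)$.

We first work in the normed algebra $\cN/\cI$. By Lemma~\ref{lem:amitsur}, the elements $X(A)=\sum_iA_i\otimes n_i$, for $A\in M_K(\C)^g$, have bounded degree. So there is a finite-dimensional subspace $W\ni1$ of $\cN/\cI$ such that $X(A)^l\in M_K(\C)\otimes W$ for all $A$ and $l$. Fix an inner product on $W$ and a bounded projection $\Pi\colon\cN/\cI\to W$. For $|\alpha|=m$, define $P_\alpha\in B(W)$ by $P_\alpha b=\Pi(n_\alpha b)$. Then $\sum_\alpha\|P_\alpha\|^2\le C\,64^{-m}$ with $C$ independent of $m$. Choose $m\ge2$ so that this sum is at most $25^{-m}$, and put $P=\sum_{|\alpha|=m}\alpha P_\alpha$.

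The entries of $(1-P)^{-1}$ belong to $\cR$. To see this, take copies $W_\beta$ of $W$ indexed by the words with $|\beta|<m$. Let $a_i$ map $W_{\beta x_i}$ to $W_\beta$ by $1/5$, and map $W_\varnothing$ to $W_\beta$ by $5^{m-1}P_{\beta x_i}$ when $|\beta|=m-1$. The two kinds of blocks have orthogonal domains and orthogonal ranges, so $\|a\|\le1/5$. The compression of $(1-x\cdot a)^{-1}$ to $W_\varnothing$ is $(1-P)^{-1}$.

Apply $(1-P)^{-1}$ to $1\in W$ to obtain $U\in\cR\otimes W$. Let $A$ be in the ball of level $K$. The operator $P(A)$ on $M_K(\C)\otimes W$ is left multiplication by $X(A)^m$ followed by $\operatorname{id}\otimes\Pi$. By the choice of $W$, we have $P(A)^l1=X(A)^{ml}$ for all $l$. Hence
\[
U(A)=\sum_{l\ge0}X(A)^{ml},\qquad U(A)\bigl(1-X(A)^m\bigr)=1\quad\text{in }M_K(\cN/\cI).
\]

Now lift $U$ to $\cR\otimes\cN$ and put $\Psi=1-U(1-X^m)\in\cL$. On the ball of level $K$, the values $\Psi(A)$ lie in a fixed finite-dimensional subspace of $M_K(\cI)$. So $\Psi(A)^D=0$ for some $D$ independent of $A$. Write $\Psi^D=\sum_j\varphi_j\otimes b_j$ with linearly independent $b_j$. Then each $\varphi_j$ vanishes on the ball of level $K$. By Proposition~\ref{prop:radical}, $\Phi=\Psi^{DM}$ belongs to $\cJ_k\otimes\cN$ for some $M$, and $\Phi\in\cL$.
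\end{proof}

\section{A three-projection dilation}\label{sec:dilation}

\subsection{Linearization and finite spectra}

\begin{definition}\label{def:tame}
A finite tuple $y$ of operators is \emph{$k$-tame} if
\[
1-\sum_i\bigl(A_i(t)\otimes y_i+B_i(t)\otimes y_i^*\bigr)
\]
is invertible for all but finitely many $t\in\C$, whenever $A_i(t),B_i(t)$ are $k\times k$ matrices of rational functions vanishing at $t=0$.
\end{definition}

A $k$-tame tuple is $l$-tame for $l\le k$. Tuples of matrices are $k$-tame for every $k$, and finite direct sums of $k$-tame tuples are $k$-tame.

\begin{lemma}\label{lem:tame}
If $y$ is $k$-tame for all $k$, then the unital $*$-algebra it generates is an $R^*$-algebra.
\end{lemma}

\begin{proof}
Let $b=\sum_{1\le|\omega|\le d}c_\omega\omega$, where $\omega$ runs over words in the letters $y_i,y_i^*$. Take one copy of the Hilbert space for each word of length less than $d$. Let $T(t)$ have the block $t\ell$ from $\omega$ to $\ell\omega$, for each letter $\ell$, and the block $t^{d-|\omega|}\sum_\ell c_{\ell\omega}\ell$ from $\omega$ to the empty word. The compression of $T(t)$ to the nonempty words is nilpotent, and the Schur complement of $1-T(t)$ at the empty word is $1-t^db$. This operator is invertible for all but finitely many $t$, so $b$ has finite spectrum.
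\end{proof}

\subsection{Matrix amplifications and Schur complements}

In the next proposition, $\C\langle z\rangle$ is the free algebra on $g'$ variables. We write a column $\Gamma\in\cK\otimes\cN$ as $(\Gamma_v)_v$, where $v$ runs over an orthonormal basis of $\cK$.

\begin{proposition}\label{prop:step}
Let $(\cN,\nu)$ be admissible, let $n\in\cN^g$ satisfy $\delta(n)\le1/8$, and let $k\ge1$ and $\eta>0$. There exist a tuple $n'\in\cN^{g'}$ with $\delta(n')\le\eta$, a finite-dimensional Hilbert space $\cK$ with an orthonormal basis and a unit vector $e$, a column $\Gamma\in\cK\otimes\cN$, and a map $E$ with the following properties.
\begin{enumerate}
\item The map $E$ takes each $g'$-tuple $y$ on a Hilbert space $H$ with $\|y\|\le1$ to a $g$-tuple $E(y)$ on $\cK\otimes H$ with $\|E(y)\|\le1$. It respects direct sums.
\item For each $p\in\C\langle x\rangle$ there is a row $p^\sharp$ over $\C\langle z\rangle$, of degree at most $\frac12\deg p$, such that
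\[
p(n)=p^\sharp(n')\Gamma,\qquad(e^*\otimes1)\,p(E(y))=p^\sharp(y)\quad\text{for all }y.
\]
\item $\sum_v\nu(\Gamma_v)^2\le1+32\,\delta(n)^2$.
\item The tuple $E(y)$ is $k$-tame for every $y$.
\item For every $l$, if $y$ is $(2l\dim\cK)$-tame, then $E(y)$ is $l$-tame.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:inverse} with $2k$ in place of $k$, and write
\[
\Phi=\sum_{j=1}^r\varphi_j\otimes b_j,\qquad Y=\sum_{j=1}^r\psi_j\otimes c_j,\qquad\varphi_j\in\cJ_{2k},\quad\psi_j\in\cR.
\]
Take the direct sum of $2k$-screened realizations of the $\varphi_j$ and realizations of the $\psi_j$. This gives a tuple $a$ on a space $\cF\ne0$ and vectors $u,u',w_1,\ldots,w_r$ such that $(a,u,w_j)$ is a $2k$-screened realization of $\varphi_j$ and $(a,u',w_j)$ realizes $\psi_j$. Fix $\varepsilon>0$ with
\[
\varepsilon\|u\|\le\tfrac14,\qquad\varepsilon\Bigl(\sum_j\|w_j\|^2\Bigr)^{1/2}\le\tfrac14.
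\]
The integer $m\ge2$ below will be chosen large, after all these data.

\smallskip
\noindent\emph{The construction.}
Let $S=\{(\alpha,j):|\alpha|=m,\ 1\le j\le r\}$ and $g'=|S|$. Let $\cO$ have an orthonormal basis $e_\beta$ indexed by the words with $|\beta|<m$. Put
\[
e=e_\varnothing,\qquad\cK=\cO\oplus\bigoplus_{s\in S\cup\{0\}}\cF_s,
\]
where each $\cF_s$ is a copy of $\cF$. Given $y=(y_s)_{s\in S}$ with $\|y\|\le1$, set $y_0=(1-\sum_{s\in S}y_s^*y_s)^{1/2}$. Define $E_i(y)$ by the following blocks:
\[
\begin{array}{llll}
\text{(a)}&\C e_{\beta x_i}\to\C e_\beta:&\tfrac14\otimes1&(|\beta|\le m-2),\\[3pt]
\text{(b)}&\cF_s\to\cF_s:&a_i\otimes1&(s\in S\cup\{0\}),\\[3pt]
\text{(c)}&\cF_{(\beta x_i,j)}\to\C e_\beta:&\varepsilon w_j^*\otimes1&(|\beta|=m-1),\\[3pt]
\text{(d)}&\C e\to\cF_s:&\varepsilon a_iu\otimes y_s&(s\in S\cup\{0\}).
\end{array}
\]
The tuple formed by (a) and (b) has norm at most $1/4$. So do the tuples formed by (c) and by (d), the latter because $\sum_{s\in S\cup\{0\}}y_s^*y_s=1$. This proves (1).

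Define
\[
n'_{(\alpha,j)}=\varepsilon^{-2}4^{m-1}n_\alpha b_j,\qquad
\Gamma=\sum_{|\beta|<m}4^{|\beta|}e_\beta\otimes n_\beta
+\varepsilon^{-1}4^{m-1}\sum_{(\alpha,j)\in S}u'_{(\alpha,j)}\otimes n_\alpha c_j,
\]
where $u'_s$ is the copy of $u'$ in $\cF_s$. Use an orthonormal basis of $\cK$ consisting of the $e_\beta$ and bases of the $\cF_s$. Put $\theta=16\,\delta(n)^2\le1/4$. With a constant $C$ independent of $m$, we have
\[
\delta(n')^2\le C\theta^m,\qquad\sum_v\nu(\Gamma_v)^2\le1+\tfrac43\theta+C\theta^m.
\]
For large $m$, this gives $\delta(n')\le\eta$ and (3).

\smallskip
\noindent\emph{Proof of \textup{(2)}.}
The row $e^*(1-x\cdot E(y))^{-1}$ is a sum over paths through the blocks (a)--(d) that end at $e$. Cutting each path at its visits to $e$ gives
\[
e^*(1-x\cdot E(y))^{-1}=(1-\Theta(y))^{-1}Q,
\]
where $Q$ accounts for the path up to its first visit to $e$, and $\Theta(y)$ for one excursion from $e$. The row $Q$ has scalar coefficients:
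\[
Qe_\beta=4^{-|\beta|}\beta,\qquad
Q|_{\cF_{(\alpha,j)}}=\varepsilon4^{1-m}\,\alpha\,w_j^*(1-x\cdot a)^{-1},\qquad
Q|_{\cF_0}=0.
\]
Since $w_j^*u=0$, we have $w_j^*(1-x\cdot a)^{-1}(x\cdot a)u=\varphi_j$. No block leaves $\cF_0$, so
\[
\Theta(y)=\varepsilon^24^{1-m}\sum_{(\alpha,j)\in S}\alpha\varphi_j\otimes y_{(\alpha,j)}.
\]
For a word $\omega$, let $\omega^\sharp$ be the coefficient of $\omega$ in $(1-\Theta(z))^{-1}Q$, and extend $\sharp$ linearly. Every word occurring in $\Theta$ has length at least $2$, so $\deg\omega^\sharp\le|\omega|/2$. The second identity in (2) holds by construction.

For the first identity, observe that $\Theta(n')=X^m\Phi$ and $Q\Gamma=1+X+\cdots+X^{m-1}+X^mY$. Consequently,
\[
(Q\Gamma)(1-X)=1-X^m+X^m(1-\Phi)=1-\Theta(n').
\]
Thus $(1-\Theta(n'))^{-1}Q\Gamma=(1-X)^{-1}$ as formal series over $\cN$. Comparing coefficients gives $\omega^\sharp(n')\Gamma=n_\omega$.

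\smallskip
\noindent\emph{Proof of \textup{(4)}.}
Let $A(t),B(t)$ be as in Definition~\ref{def:tame}, and put
\[
\begin{aligned}
L(t)&=1-\sum_i\bigl(A_i(t)\otimes E_i(y)+B_i(t)\otimes E_i(y)^*\bigr),\\
T(t)&=\sum_i\bigl(A_i(t)\otimes a_i+B_i(t)\otimes a_i^*\bigr),\qquad R(t)=(1-T(t))^{-1}.
\end{aligned}
\]
The matrix $R(t)$ is rational and regular at $0$. We claim that
\begin{equation}\label{eq:cross}
(1\otimes w_j)^*R(t)(1\otimes a_iu)=0,\qquad(1\otimes a_iu)^*R(t)(1\otimes w_j)=0.
\end{equation}
The matrix $\left(\begin{smallmatrix}T(t)&1\otimes a_i\\0&0\end{smallmatrix}\right)$ is a linear combination of $a$ and $a^*$ with $2k\times2k$ coefficients. The upper right block of its $(l+1)$st power is $T(t)^l(1\otimes a_i)$. Screening therefore gives $(1\otimes w_j)^*T(t)^l(1\otimes a_iu)=0$ for all $l$. The same holds for $T(t)^*$, which has the same form. Summing over $l$ proves \eqref{eq:cross} for small $t$, and hence identically.

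Eliminate all the spaces $\cF_s$ from $L(t)$. Each of them is joined to $\cO$ only by blocks of types (c) and (d) and their adjoints. By \eqref{eq:cross}, the terms of the Schur complement that involve one block of each type vanish. The terms involving two blocks of type (c) are independent of $y$. The two blocks of type (d) for $\cF_s$ contribute $-Z(t)\otimes ee^*\otimes y_s^*y_s$, where
\begin{equation}\label{eq:Z}
Z(t)=\varepsilon^2\sum_{i,i'}B_i(t)(1\otimes a_iu)^*R(t)(1\otimes a_{i'}u)A_{i'}(t)
\end{equation}
does not depend on $s$. Their sum over $s\in S\cup\{0\}$ is $-Z(t)\otimes ee^*\otimes1$. So the Schur complement is $\Sigma(t)\otimes1_H$ for a rational scalar matrix $\Sigma$ with $\Sigma(0)=1$. It is invertible for all but finitely many $t$, and so is $L(t)$.

\smallskip
\noindent\emph{Proof of \textup{(5)}.}
Now let $A(t),B(t)$ have size $l$, and eliminate only $\cF_0$ from $L(t)$. This space meets no block of type (c). Its elimination therefore adds just the term
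\[
-Z(t)\otimes ee^*\otimes\Bigl(1-\sum_{s\in S}y_s^*y_s\Bigr),
\]
with $Z$ given by \eqref{eq:Z}. In particular, $y_0$ no longer occurs. Note that $Z(t)=O(t^2)$ at $0$.

For each $s\in S$, adjoin a copy of $\C^l\otimes H$ with the identity on its diagonal. Join it to $\C^l\otimes\C e\otimes H$ by the block $t\otimes y_s$ leading into the new copy and the block $-t^{-1}Z(t)\otimes y_s^*$ leading back. Eliminating the new copies produces exactly the quadratic terms above. Hence, apart from finitely many $t$, invertibility of $L(t)$ is equivalent to that of
\[
C(t)\otimes1-\sum_{s\in S}\bigl(A_s'(t)\otimes y_s+B_s'(t)\otimes y_s^*\bigr),
\]
where $C,A'_s,B'_s$ are rational, $C(0)=1$ and $A_s'(0)=B_s'(0)=0$. These matrices have size at most $l(\dim\cK+g')\le2l\dim\cK$. Multiply by $C(t)^{-1}$ and use the tameness of $y$.
\end{proof}

\subsection{Iterated amplifications}

\begin{proposition}\label{prop:fg}
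Let $(\cN,\nu)$ be admissible, with $\cN$ finitely generated. There exist a finitely generated unital $R^*$-subalgebra $\cA$ of a bounded product of matrix algebras, a unital subalgebra $\cB\subseteq\cA$, and a surjective unital homomorphism $\pi\colon\cB\to\cN$. If $\cN\subseteq B(H)$ and $\nu$ is the operator norm, then $\pi$ can be chosen completely contractive.
\end{proposition}

\begin{proof}
Choose a generating tuple $n=n^{(1)}$, scaled so that $\delta(n)\le1/8$. Inductively, suppose that $\delta(n^{(j)})\le2^{-j-2}$. Apply Proposition~\ref{prop:step} to $n^{(j)}$ with
\[
k=k_j=j\prod_{i<j}2\dim\cK_i,\qquad\eta=2^{-j-3}.
\]
Denote the resulting data by $n^{(j+1)}$, $\cK_j$, $e^{(j)}$, $\Gamma^{(j)}$ and $E^{(j)}$. Starting from the zero tuple on $\C$, put
\[
y^{[d]}=E^{(1)}\circ\cdots\circ E^{(d)}(0),\qquad y=\bigoplus_{d\ge1}y^{[d]}.
\]
Each $y^{[d]}$ is a tuple of matrices on $\cK_1\otimes\cdots\otimes\cK_d$, and $\|y\|\le1$.

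Fix $j$. Since the maps $E^{(i)}$ respect direct sums, $\bigoplus_{d\ge j}y^{[d]}$ is unitarily equivalent to $E^{(1)}\circ\cdots\circ E^{(j)}(y')$ for a tuple $y'$ with $\|y'\|\le1$. By Proposition~\ref{prop:step}(4), $E^{(j)}(y')$ is $k_j$-tame. Applying part (5) a total of $j-1$ times shows that $\bigoplus_{d\ge j}y^{[d]}$ is $j$-tame. The remaining summands are finite-dimensional, so $y$ is $j$-tame. By Lemma~\ref{lem:tame}, the unital $*$-algebra $\cA_0$ generated by $y$ is an $R^*$-algebra.

Put $e^{[d]}=e^{(1)}\otimes\cdots\otimes e^{(d)}$, and define a column $\Gamma^{[d]}$ over $\cN$ by
\[
\Gamma^{[d]}_{v_1\otimes\cdots\otimes v_d}=\Gamma^{(d)}_{v_d}\cdots\Gamma^{(1)}_{v_1}.
\]
Let $p$ be a polynomial with $\deg p<2^d$. Apply Proposition~\ref{prop:step}(2) to $p$, then to the entries of $p^\sharp$, and so on. After $d$ steps all entries are constants. These constants form the row $(e^{[d]})^*p(y^{[d]})$, and we obtain
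\begin{equation}\label{eq:model}
p(n)=\bigl((e^{[d]})^*p(y^{[d]})\otimes1\bigr)\,\Gamma^{[d]}.
\end{equation}
In particular, $p(y)=0$ implies $p(n)=0$. So $p(y)\mapsto p(n)$ is a well-defined homomorphism onto $\cN$, which proves the first assertion.

Suppose now that $\cN\subseteq B(H)$. By Proposition~\ref{prop:step}(3),
\[
\|\Gamma^{[d]}\|^2\le\prod_{j\ge1}(1+2\cdot4^{-j})<4.
\]
Consider the tuple in $\cA=M_3(\cA_0)$ given by
\[
\widetilde y_i=\begin{pmatrix}y_i&6y_i&0\\0&0&0\\0&0&0\end{pmatrix},
\qquad\text{so that}\qquad
p(\widetilde y)=\begin{pmatrix}p(y)&6(p(y)-p(0))&0\\0&p(0)&0\\0&0&p(0)\end{pmatrix}.
\]
Define maps from $H$ to $\cK_1\otimes\cdots\otimes\cK_d\otimes H$ by
\[
V_1=\tfrac12e^{[d]}\otimes1,\qquad V_2=\tfrac16\bigl(2\Gamma^{[d]}-V_1\bigr),\qquad
V_3=e^{[d]}\otimes(1-V_1^*V_1-V_2^*V_2)^{1/2}.
\]
The square root exists because $\|V_1\|^2+\|V_2\|^2\le\frac14+\frac9{16}$. The column $V=(V_1,V_2,V_3)^T$ is an isometry. For $\deg p<2^d$, formula \eqref{eq:model} applied to $p-p(0)$ gives
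\[
V^*\bigl(p(\widetilde y)\otimes1\bigr)V
=p(0)+V_1^*\bigl((p(y)-p(0))\otimes1\bigr)(V_1+6V_2)=p(n).
\]
Given a matrix of polynomials, one value of $d$ serves for all its entries. Hence $p(\widetilde y)\mapsto p(n)$ is completely contractive.
\end{proof}

\subsection{Three-projection generation}

The following is the construction of \cite[Example~4.17]{YHF} for an arbitrary number of generators.

\begin{lemma}\label{lem:three}
If $\cA$ is a finitely generated unital $R^*$-algebra, then $M_{2r}(\cA)$ is generated by three projections for some $r$.
\end{lemma}

\begin{proof}
Take selfadjoint generators $h_1,\ldots,h_r$. Their spectra are finite, so there are unitaries $U_i\in\cA$ such that $h_i$ is a polynomial in $U_i$. Choose $0<\theta_1<\cdots<\theta_r<\pi/2$. Let $\mathsf Q,\mathsf R\in\bigoplus_{i=1}^rM_2(\C)$ have as their $i$th blocks the projections onto $(1,0)$ and $(\cos\theta_i,\sin\theta_i)$. Since $(\mathsf Q-\mathsf R)^2=\bigoplus_i\sin^2\theta_i$, they generate $\bigoplus_iM_2(\C)$.

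Put $\mathsf P=\zeta\zeta^*$, where $\zeta=(2r)^{-1/2}(1,U_1,\ldots,1,U_r)^T$. This is a projection whose entries with two odd indices equal $1/(2r)$. So $\mathsf P,\mathsf Q,\mathsf R$ generate all scalar matrix units. The entries of $\mathsf P$ also include each $U_i/(2r)$, so the three projections generate $M_{2r}(\cA)$.
\end{proof}

We can now state and prove the main results.

\begin{theorem}\label{thm:main}
For a complex algebra $\cN$ of at most countable dimension, the following are equivalent.
\begin{enumerate}
\item $\cN$ is algebraic and $\cN/J(\cN)$ is normable.
\item $\cN$ is a subquotient of an $R^*$-algebra.
\item $\cN$ is a subquotient of a unital $R^*$-algebra that is generated by three projections and has a unital $*$-embedding into every type $\mathrm{II}_1$ factor.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by Proposition~\ref{prop:necessary}. Assume (1). After adjoining a unit, we may suppose that $(\cN,\nu)$ is admissible. Choose a sequence $(a_l)$ spanning $\cN$, scaled so that $\sum_l\|\omega_l\|\nu(a_l)<\infty$. By Lemma~\ref{lem:wreath}, $\cN\cong f\otimes\cN$ is a subalgebra of a finitely generated admissible algebra $\cN'$.

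Proposition~\ref{prop:fg} gives $\cB\subseteq\cA$ and a surjection $\pi\colon\cB\to\cN'$. Then $\cN$ is a quotient of $\pi^{-1}(f\otimes\cN)$. Embed $\cA$ diagonally in the three-projection $R^*$-algebra $M_{2r}(\cA)$ of Lemma~\ref{lem:three}. The latter is a unital $*$-subalgebra of a countable bounded product of matrix algebras. Every type $\mathrm{II}_1$ factor contains a unital copy of such a product, with the factors placed in the corners of a countable partition of unity; see \cite[Corollary~4.19]{YHF}.
\end{proof}

\begin{theorem}\label{thm:dilation}
Let $\cN$ be a unital subalgebra of $B(H)$ of at most countable dimension. Then $\cN$ is algebraic if and only if there exist a Hilbert space $\widehat H\supseteq H$, a unital $R^*$-algebra on $\widehat H$ generated by three projections, and a unital subalgebra $\cB$ of it such that
\[
b\longmapsto P_H\,b|_H
\]
is a homomorphism of $\cB$ onto $\cN$. In particular, a finite tuple $T$ on $H$ generates an algebraic algebra if and only if $p(T)=P_H\,p(y)|_H$ for all polynomials $p$, where $y$ is some tuple in such an $R^*$-algebra.
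\end{theorem}

\begin{proof}
A quotient of an algebraic algebra is algebraic, so the conditions are sufficient. Conversely, let $\cN$ be algebraic and form $\cN'\subseteq B(\overline G\otimes H)$ as in the preceding proof. By Proposition~\ref{prop:fg} and Lemma~\ref{lem:three}, there are a three-projection $R^*$-algebra $\cA$, a unital subalgebra $\cB'\subseteq\cA$, and a unital completely contractive homomorphism $\pi$ of $\cB'$ onto $\cN'$.

The subspace $1\otimes H$ reduces $\C1+f\otimes\cN$. Restriction to it gives a unital completely contractive homomorphism $\pi_0$ of $\cB_0=\pi^{-1}(\C1+f\otimes\cN)$ onto $\cN$. By Arveson's dilation theorem \cite{Arv}, there is a unital $*$-representation $\sigma$ of the norm closure of $\cA$ on a space $\widehat H\supseteq H$ such that $\pi_0(b)=P_H\sigma(b)|_H$ for $b\in\cB_0$. The $*$-algebra $\sigma(\cA)$ is algebraic and is generated by three projections. Take $\cB=\sigma(\cB_0)$. For the last assertion, let $\cN$ be generated by $1$ and $T$, and lift each $T_i$ to $\cB$.
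\end{proof}

\begin{corollary}\label{cor:nil}
Every nil algebra and every normed algebraic algebra of at most countable dimension is a subquotient of an $R^*$-algebra generated by three projections. Moreover, every type $\mathrm{II}_1$ factor contains three projections that generate an $R^*$-algebra of exponential growth.
\end{corollary}

\begin{proof}
The algebras in the first assertion are admissible after adjoining a unit. The proof of Theorem~\ref{thm:main} uses only this property. For the second assertion, apply Theorem~\ref{thm:main} to Golod's algebra $G$. Let $V_l$ be the span of the words of length at most $l$ in the three projections. The identity and the two generators of $G$ have preimages in $V_d$ for some $d$. Hence $\dim V_{dl}\ge\dim G_l$ for $l\geq1$, and the right side grows exponentially.
\end{proof}

\begin{remark}
A finitely generated algebra has at most countable dimension, so the dimension hypothesis is necessary for Theorem~\ref{thm:main}(3). Example~\ref{ex:nonnormable} shows that normability cannot be deleted from (1). Theorem~\ref{thm:noembedding} shows that ``subquotient'' cannot be replaced by ``subalgebra'' in (2) or (3), and that the homomorphism in Theorem~\ref{thm:dilation} cannot always be injective. We do not have a characterization of the algebras that do embed in $R^*$-algebras.
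\end{remark}

\end{document}
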